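\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\dbar}{\overline{\partial}}
\renewcommand{\hat}{\widehat}

\begin{document}

\title{Weakly multiplicative distributions and Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mashreghi and Ransford that
describes the compactly supported distributions $u$ on $\CC$ for which
\[
\langle u,f\overline{g}\rangle=\langle u,f\rangle\langle u,\overline{g}\rangle
\quad(f,g\text{ entire}).
\]
It uses only Liouville's theorem, the existence of an eigenvector in finite
dimensions, and the injectivity of the Fourier transform. We also give a direct
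derivation of their application: if a weighted Dirichlet space is
isometrically equal to a de Branges--Rovnyak space, then its weight is
superharmonic.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The main purpose of this note is to simplify the proof of a theorem of
Mashreghi and Ransford \cite{MR21} about distributions in the plane.
The little distribution theory that we use can be found in \cite{Fr98}.

We regard compactly supported distributions on $\CC$ as elements of the dual
of $C^\infty(\CC)$, and denote the pairing by $\langle\cdot,\cdot\rangle$.
Following \cite{MR21}, such a distribution $u$ is called
\emph{weakly multiplicative} when
\begin{equation}\label{E:fg}
\langle u,f\overline{g}\rangle=\langle u,f\rangle\langle u,\overline{g}\rangle
\quad(f,g\text{ entire}).
\end{equation}
The unit point mass $\delta_a$ is an example, and so are its derivatives
$\partial^j\dbar{}^k\delta_a$ if one asks only that the left side of
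\eqref{E:fg} split as a product. Here $\partial:=\partial/\partial z$ and
$\dbar:=\partial/\partial\overline{z}$. The main result of \cite{MR21} lists
all the solutions of \eqref{E:fg}.

\begin{theorem}[Mashreghi--Ransford]\label{T:dist}
The weakly multiplicative compactly supported distributions on $\CC$ are
precisely the zero distribution and the distributions
$p(\partial)q(\dbar)\delta_a$, with $a\in\CC$ and with $p,q$ complex
polynomials satisfying $p(0)=q(0)=1$.
\end{theorem}

For measures this is due to Youssfi \cite{Yo20}, who derived it from
Luecking's theorem on finite-rank Toeplitz operators \cite{Lu08}.
For distributions we know of two earlier routes. One passes through the
theorem of Alexandrov and Rozenblum \cite{AR09}, which is reduced to
Luecking's by solving a succession of $\dbar$-equations. The other is the
direct proof in \cite{MR21}. There, a density theorem in $C^\infty(\CC^2)$
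and a change to symmetric coordinates show that $u\otimes u$ is supported on
the diagonal. The formula for $u$ is then extracted using the theorem on
supports of tensor products, the structure theorem for distributions supported
at a point, and a comparison of coefficients.

Our proof, given in \S\ref{S:dist}, needs none of these steps, because it
computes the Fourier transform of $u$ outright. The only fact about
distributions that it uses, beyond their definition, is that they are
determined by their Fourier transforms. This fact is needed in \cite{MR21}
too, to prove the density theorem.

The starting point is borrowed from the theory of Toeplitz operators on the
Fock space: write the Fourier transform as $F\overline{G}$ with $F,G$ entire,
and apply Liouville's theorem to $FG$, which has the same modulus.
Borichev and Rozenblum \cite{BR15} use this device, together with derivatives
and Wronskians, to prove a finite-rank theorem. They trace the rank-one case
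to Berger and Coburn, following an idea of Rochberg, and refer to Bauer and Le
\cite{BL11} for an exposition. In that setting the symbol is a function, its
transform decays, and the conclusion is that $FG=0$. In ours, $FG$ is a
non-zero polynomial, and the problem is to identify the two factors. What we
add is the observation that the products $F^{(j)}G$ are polynomials whose
degrees are bounded \emph{independently of $j$}. The derivatives of $F$
therefore span a finite-dimensional space, and the point $a$ appears as an
eigenvalue of differentiation on that space.

Theorem~\ref{T:dist} was motivated by a question about function spaces on the
unit disk $\DD$. By a \emph{weight} we mean a non-negative function
$\omega\in L^1(\DD,dA)$, where $dA:=dx\,dy/\pi$. The corresponding
\emph{weighted Dirichlet space} $\cD_\omega$ consists of the holomorphic
functions on $\DD$ for which
\[
\cD_\omega(f):=\int_\DD|f'|^2\omega\,dA
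\]
is finite. The second result of \cite{MR21} is the following; the terminology
is recalled in \S\ref{S:Dirichlet}.

\begin{theorem}[Mashreghi--Ransford]\label{T:Dirichlet}
Every weight $\omega$ for which $\cD_\omega$ is a de Branges--Rovnyak space
agrees almost everywhere with a superharmonic function on $\DD$.
\end{theorem}

In \cite{MR21}, the passage from Theorem~\ref{T:dist} to
Theorem~\ref{T:Dirichlet} rests on an identity quoted from \cite{EKKMR16},
which depends in turn on the theory of non-extreme de Branges--Rovnyak spaces.
In \S\ref{S:Dirichlet} we make this passage using just the formula for the
reproducing kernel.

\section{Weakly multiplicative distributions}\label{S:dist}

The proof of Theorem~\ref{T:dist} is based on a lemma about entire functions.

\begin{lemma}\label{L:entire}
Let $F,G$ be entire functions, neither identically zero, and let $N\ge0$ be an
integer. Suppose that, for each $j\ge0$,
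\[
|F^{(j)}(s)G(s)|=O(|s|^N)\quad(|s|\to\infty).
\]
Then $F(s)=P(s)e^{as}$ and $G(s)=Q(s)e^{-as}$ for some $a\in\CC$ and some
polynomials $P,Q$.
\end{lemma}

\begin{proof}
Let $V$ be the linear span of $F,F',F'',\dots$. By Liouville's theorem,
multiplication by $G$ maps $V$ into the polynomials of degree at most $N$.
This map is injective because $G\not\equiv0$, so $1\le\dim V\le N+1$.
Differentiation maps $V$ into itself, and hence has an eigenvector in $V$.
In other words, $e^{as}\in V$ for some $a\in\CC$. Consequently
$Q:=e^{as}G$ is a non-zero polynomial. As $FG$ is also a polynomial, the entire
function $P:=e^{-as}F=FG/Q$ is rational, and so it is a polynomial too.
\end{proof}

For a compactly supported distribution $u$, acting in the variable $z$, put
\[
\hat{u}(s):=\langle u,\,e^{sz-\overline{sz}}\rangle\quad(s\in\CC).
\]
If $z=x+iy$ and $s=\sigma+i\tau$, then $sz-\overline{sz}=2i(\tau x+\sigma y)$.
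Thus $\hat{u}$ is the Fourier transform of $u$, up to a linear change of
variable, and so it determines $u$.

\begin{proof}[Proof of Theorem~\ref{T:dist}]
If $p,q$ are polynomials and $f,g$ are entire, then, since
$\dbar f=\partial\overline{g}=0$,
\begin{equation}\label{E:model}
\bigl\langle p(\partial)q(\dbar)\delta_a,\,f\overline{g}\bigr\rangle
=\bigl(p(-\partial)f\bigr)(a)\,\bigl(q(-\dbar)\overline{g}\bigr)(a).
\end{equation}
When $p(0)=q(0)=1$, the two factors on the right are the values of the left
side for $g=1$ and for $f=1$ respectively. So the distributions listed in the
theorem all satisfy \eqref{E:fg}.

Now let $u\ne0$ be weakly multiplicative, and define
\[
F(s):=\langle u,e^{sz}\rangle,
\qquad
G(s):=\overline{\langle u,e^{-\overline{sz}}\rangle}
\qquad(s\in\CC).
\]
The exponential series converge in $C^\infty(\CC)$, so $F$ and $G$ are sums of
everywhere convergent power series in $s$, and
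$F^{(j)}(s)=\langle u,z^je^{sz}\rangle$. By \eqref{E:fg},
\begin{equation}\label{E:key}
F^{(j)}(s)\overline{G(s)}=\langle u,\,z^je^{sz-\overline{sz}}\rangle
\quad(j\ge0).
\end{equation}
In particular $F\overline{G}=\hat{u}$, so neither $F$ nor $G$ is identically
zero.

By the continuity of $u$, there are an integer $N$ and a closed disk $K$ such
that $|\langle u,\psi\rangle|\le C\|\psi\|_{C^N(K)}$ for all
$\psi\in C^\infty(\CC)$. Since $|e^{sz-\overline{sz}}|=1$, Leibniz's rule shows
that the right side of \eqref{E:key} is bounded in modulus by $C_j(1+|s|)^N$.
Thus Lemma~\ref{L:entire} applies. With $a,P,Q$ as in that lemma, define
polynomials $p,q$ by $p(-s)=P(s)$ and $q(\overline{s})=\overline{Q(s)}$. Then
\[
\hat{u}(s)=F(s)\overline{G(s)}=p(-s)q(\overline{s})e^{sa-\overline{sa}}.
\]
By \eqref{E:model} with $f=e^{sz}$ and $g=e^{-sz}$, this is also the transform
of $p(\partial)q(\dbar)\delta_a$. Hence $u=p(\partial)q(\dbar)\delta_a$.
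Lastly, $p(0)=F(0)$ and $q(0)=\overline{G(0)}$ both equal $\langle u,1\rangle$,
and this number is $1$ because \eqref{E:fg} gives $F=\langle u,1\rangle F$.
\end{proof}

\begin{remarks}
(i) Since $PQ=FG$, the proof also gives $\deg p+\deg q\le N$. For a measure we
may take $N=0$, and we recover Youssfi's result that $u=0$ or $u=\delta_a$.

(ii) The same proof establishes the analogue of Theorem~\ref{T:dist} on
$\CC^n$, with $p,q$ polynomials in $n$ variables. One reads $sz$ as
$\sum_ks_kz_k$ and $j$ as a multi-index, and in Lemma~\ref{L:entire} one takes
a common eigenvector of the commuting operators
$\partial/\partial s_1,\dots,\partial/\partial s_n$ on $V$.
\end{remarks}

\section{De Branges--Rovnyak spaces and superharmonic weights}\label{S:Dirichlet}

Let $b:\DD\to\overline{\DD}$ be holomorphic. The functions
\[
k_w(z):=\frac{1-b(z)\overline{b(w)}}{1-z\overline{w}}\quad(z,w\in\DD)
\]
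are the reproducing kernels of a Hilbert space contained in the Hardy space
$H^2$, called the \emph{de Branges--Rovnyak space} $\cH(b)$; see \cite{Sa94}.
We write $(\cdot,\cdot)_b$ for its inner product. As in \cite{MR21}, to say that
$\cD_\omega$ \emph{is a de Branges--Rovnyak space} is to say that, for some $b$,
we have $\cD_\omega=\cH(b)$ and
\begin{equation}\label{E:isometry}
(f,f)_b=\|f\|_{H^2}^2+\cD_\omega(f)\quad(f\in\cD_\omega).
\end{equation}

Sarason \cite{Sa97} discovered that this happens when $\omega$ is a Poisson
kernel. Chevrot, Guillot and Ransford \cite{CGR10} proved that, up to scalar
multiples, no other harmonic weight has this property. El-Fallah, Kellay,
Klaja, Mashreghi and Ransford \cite{EKKMR16} then showed that the superharmonic
weights with this property are exactly the multiples of Poisson kernels and of
Green functions of $\DD$. By Theorem~\ref{T:Dirichlet}, their list is complete
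among all weights.

All that we need to know about $\cH(b)$ is that multiplication by $z$ has a
defect of rank at most one. This is a known phenomenon (see e.g.\
\cite{LGR21}). We include a proof, by the standard `lurking isometry' argument
of realization theory.

\begin{lemma}\label{L:defect}
Let $M:=\{f\in\cH(b):zf\in\cH(b)\}$. There is a linear functional $\lambda$ on
$M$ such that
\[
(zf,zg)_b-(f,g)_b=\lambda(f)\overline{\lambda(g)}\quad(f,g\in M).
\]
\end{lemma}

\begin{proof}
In the Hilbert space $\cH(b)\oplus\CC$, consider the vectors
$x_w:=\overline{w}k_w\oplus1$ and $y_w:=k_w\oplus\overline{b(w)}$, where
$w\in\DD$. The formula for $k_w$ says exactly that $(x_w,x_v)=(y_w,y_v)$ for
all $v,w\in\DD$. Moreover,
\begin{equation}\label{E:xy}
(h\oplus c,\,x_w)=wh(w)+c,
\qquad
(h\oplus c,\,y_w)=h(w)+cb(w).
\end{equation}
By the first equation, the $x_w$ span a dense subspace, so there is an isometry
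$T$ of $\cH(b)\oplus\CC$ into itself with $Tx_w=y_w$. By the second, any vector
$h\oplus c$ orthogonal to the range of $T$ satisfies $h=-cb$. So the projection
$I-TT^*$ has rank at most one, say $I-TT^*=(\cdot,e)e$.

If $f\in M$, then \eqref{E:xy} gives $(zf\oplus0,Tx_w)=(f\oplus0,x_w)$ for all
$w$, whence $T^*(zf\oplus0)=f\oplus0$. Therefore, for $f,g\in M$,
\[
(zf,zg)_b-(f,g)_b=\bigl((I-TT^*)(zf\oplus0),\,zg\oplus0\bigr),
\]
and we may take $\lambda(f):=(zf\oplus0,e)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Dirichlet}]
Let $m:=\int_\DD\omega\,dA$. If $m=0$, then $\omega=0$ a.e., so assume that
$m>0$. Define a compactly supported distribution $u$ by
\[
\langle u,\psi\rangle
:=\frac1m\int_\DD\partial\dbar\bigl((|z|^2-1)\psi\bigr)\,\omega\,dA
\quad(\psi\in C^\infty(\CC)).
\]
Then $\langle u,1\rangle=1$, and on $\DD$ we have
$u=(|z|^2-1)\Delta\omega/(4\pi m)$.

Since $\omega$ is integrable, all polynomials lie in $\cD_\omega=\cH(b)$, and
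hence in $M$. For polynomials $f,g$, we have
\[
\partial\dbar\bigl((|z|^2-1)f\overline{g}\bigr)
=(zf)'\overline{(zg)'}-f'\overline{g'}.
\]
Multiplication by $z$ preserves the inner product of $H^2$, so the polarized
form of \eqref{E:isometry} and Lemma~\ref{L:defect} yield
\[
m\langle u,f\overline{g}\rangle=(zf,zg)_b-(f,g)_b
=\lambda(f)\overline{\lambda(g)}.
\]
In particular $|\lambda(1)|^2=m$, and thus
\[
\langle u,f\rangle\langle u,\overline{g}\rangle
=m^{-2}|\lambda(1)|^2\lambda(f)\overline{\lambda(g)}
=\langle u,f\overline{g}\rangle.
\]
This extends to entire $f,g$ on approximating them in $C^\infty(\CC)$ by their
Taylor polynomials.

Theorem~\ref{T:dist} now provides a point $a\in\CC$ off which $u$ vanishes.
So $\Delta\omega=0$ on $\DD\setminus\{a\}$, and by Weyl's lemma we may take
$\omega$ to be harmonic there, after changing it on a null set. If $a\notin\DD$,
we are done. If $a\in\DD$, then $-\omega$ is subharmonic and bounded above on
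$\DD\setminus\{a\}$, and such a function extends subharmonically across $a$
by the removable singularity theorem \cite[Theorem~3.6.1]{Ra95}.
\end{proof}

\begin{remarks}
(i) The distribution $u$ in this proof, and the argument in its last paragraph,
are those of \cite{MR21}. The difference lies in how \eqref{E:fg} is verified.

(ii) Lemma~\ref{L:defect} holds for every $b$. We therefore have no need to
know that $b$ is non-extreme, that multiplication by $z$ is bounded on
$\cH(b)$, or that the hypothesis of Theorem~\ref{T:Dirichlet} is preserved
when $\omega$ is rescaled.
\end{remarks}

\end{document}
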